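\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Vector strings, Riemann-Hilbert minors and the extent of Krein's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cyclic system $u_1'=h_1u_2,\ldots,u_{p+1}'=zh_{p+1}u_1$ with $p\geq 2$ and with $p+1$ unknown nonnegative weights. It contains the high order three-term recursions as a discrete case, and its spectral measures form a Nikishin system. For $p=1$ it is Krein's string, which is determined by its Weyl function.

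We prove that $p$ Weyl functions determine all the weights at once, without any regularity or symmetry assumption, except on segments where the optical length $\int(h_1\cdots h_{p+1})^{1/(p+1)}$ does not grow. We also prove that Krein's theorem fails for every $p\geq2$, even for strings whose masses are all continuous and strictly increasing. The positive result rests on an ordering theorem for Riemann-Hilbert minors, in which total positivity takes the place of Hilbert space methods.\smallskip

\textbf{Keywords:} Vector string, inverse spectral problem, Nikishin system, Riemann-Hilbert minor, total positivity, braid relation.\smallskip

\textbf{MSC 2020:} Primary 34A55; Secondary 42C05, 15B48.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Let $p\geq 2$ be an integer and put $n:=p+1$. A \emph{(vector) string} is a system
\begin{equation}\label{string}
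u_1'=h_1u_2,\quad\ldots,\quad u_p'=h_pu_n,\quad u_n'=zh_nu_1,\qquad 0\leq t<b\leq\infty,
\end{equation}
with measurable weights $h_j\geq0$ such that $h_1+\cdots+h_n=1$. In terms of the \emph{masses} $m_j(t):=\int_0^th_j$ it reads $\frac{d}{dm_n}\cdots\frac{d}{dm_1}u_1=zu_1$. The normalization only fixes the variable $t$, since for any continuous nondecreasing masses we can take their sum as the variable. The string is \emph{finite} if $b<\infty$. It is \emph{discrete} if $h$ is a step function with the unit vectors $\ve_j$ as values, whose jumps accumulate at most at $0$ and $b$.

Suppose that the weights are switched on one at a time, in the order $n,n-1,\ldots,1,n,\ldots$, for times $l_1,l_2,\ldots$. Put $z=-x^n$ and $u(0)=(1,0,\ldots,0)$. The component that changes in the $i$th step is then a monomial multiple of the polynomial $Q_i$ given by the \emph{high order three-term recursion}
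\begin{equation}\label{recursion}
xQ_i=Q_{i+1}+a_{i-p}Q_{i-p},\qquad a_i=(l_{i+1}\cdots l_{i+n})^{-1}.
\end{equation}
The spectral theory of \eqref{recursion} was developed by Aptekarev, Kalyagin and Van Iseghem \cite{AKVI}, and vector Stieltjes strings are studied in \cite{AK}. Aptekarev, Kalyagin and Saff \cite{AKS} found a formal link with Nikishin systems. Delvaux and L\'opez \cite{DL} obtained true Nikishin systems for periodic $a_i$ under an ordering condition, by studying the zeros of \emph{Riemann-Hilbert minors}. L\'opez Garc\'{\i}a and Mi\~na-D\'{\i}az \cite{LM} went from Nikishin systems on stars to recursions. The coefficients of a recursion can be read off from the moments of its measures. A general string has no moments, and our subject is whether its spectral data still determine it.

We write $[i:j]:=\{i,\ldots,j\}$ and $[k]:=[1:k]$, and $Y_{I,J}$ is the minor of $Y$ with rows $I$ and columns $J$. Put $E_j:=\ve_{j+1}\ve_j^T$ for $j\in[p]$ and $E_n:=z\ve_1\ve_n^T$. The \emph{transfer matrix} is defined by
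\begin{equation}\label{transfer}
\partial_tX(s,t)=X(s,t)\sum_{j=1}^n h_j(t)E_j,\qquad X(s,s)=I_n,\qquad X(t):=X(0,t).
\end{equation}
It is entire in $z$ and has determinant $1$. In the case \eqref{recursion}, the Riemann-Hilbert minors of \cite{DL} are minors of $X$ up to monomial factors. We keep this name for the minors of any transfer matrix, and we put
\[
\tau_k(s,t):=X(s,t)_{[k],[k]},\qquad \tau_k(t):=\tau_k(0,t),\qquad\tau_0=\tau_n=1.
\]
For $k\in[p]$ define
\[
\epsilon_k:=(-1)^{k-1},\qquad P_k:=\{z\mid\epsilon_kz>0\},\qquad\Omega_k:=\{z\mid \epsilon_kz\notin(-\infty,0]\}.
\]
We will see that $\tau_k$ has no zeros in $\Omega_k$. In the variable $x$, the two cuts are the two stars of \cite{DL}.

For nonreal $z$ we can therefore factor $X(t)$ as a unit lower triangular matrix $N_t$ times an upper triangular matrix, with $(N_t)_{jk}=X(t)_{[k-1]\cup\{j\},[k]}/\tau_k(t)$ for $j>k$. A \emph{Weyl matrix} $N$ of the string is a locally uniform limit of $N_t$ along some sequence $t\uparrow b$. For a finite string, $N=N_b$. The \emph{Weyl functions} are the $p$ entries $N_{21},\ldots,N_{n1}$.

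These definitions also make sense for $p=1$, where the inverse problem has a classical answer.

\begin{theorem}\label{thm:Krein} (Krein; see \cite{DM,dB}:)
For $p=1$, two strings with the same Weyl function coincide, apart from a final segment on which $h_1=0$.
\end{theorem}

The proof uses de Branges' ordering theorem for Hilbert spaces of entire functions. For $p\geq2$ the problem \eqref{string} is in general not self-adjoint. Uniqueness theorems for higher order equations were proved by Leibenzon \cite{Lei}, Beals, Deift and Tomei \cite{BDT} and Yurko \cite{Yur}, and for distributional lower order coefficients by Bondarenko \cite{Bon1,Bon2}. These results concern equations whose leading coefficient and weight equal $1$. To bring \eqref{string} to that form one has to differentiate the $h_j$, and the asymptotic solutions used in the proofs are not available for measurable weights. Finite discrete problems were solved for the cubic string by Lundmark and Szmigielski \cite{LS}, and for beams by Beals and Szmigielski \cite{BS}.

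When several weights are unknown there is also an algebraic obstruction. Put $e_j(a):=I_n+aE_j$, with $j$ taken modulo $n$. For $n\geq3$ we have Lusztig's \emph{braid relation} \cite{Lus,LP}
\begin{equation}\label{braid}
e_i(a)\,e_j(a')\,e_i(a'')=e_j\Big(\frac{a'a''}{a+a''}\Big)\,e_i(a+a'')\,e_j\Big(\frac{aa'}{a+a''}\Big),\qquad i=j\pm1.
\end{equation}
So a segment on which one of the masses is constant cannot in general be recovered. Call a string \emph{fully supported} if every $m_j$ is strictly increasing. No braid move applies to such a string, and one might expect Theorem~\ref{thm:Krein} to hold for it. We will see that it does not. The relevant quantity is instead the \emph{optical length}
\begin{equation}\label{optical}
\ell(t):=\int_0^t(h_1\cdots h_n)^{1/n},\qquad L:=\lim_{t\uparrow b}\ell(t).
\end{equation}
We call the string \emph{nondegenerate} if $\ell$ is strictly increasing. Every system \eqref{string} with locally integrable weights that are positive almost everywhere is nondegenerate.

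\section{Statement of results}

Objects that belong to a second string $\wt h$ carry a tilde. A segment $[s,t]$ is called \emph{mixing} if no minor of $X(s,t)$ vanishes identically. We will see that segments of positive optical length and fully supported segments are mixing, and that a string with a mixing initial segment has a Weyl matrix.

\subsection{Nikishin property of the spectral measures}

We first describe the spectral data.

\begin{proposition}\label{prop:Nik}
Let $N$ be a Weyl matrix of a string. For $1\leq k<j\leq n$ there are a constant $\alpha_{jk}\geq0$ and a positive measure $\nu_{jk}$ such that
\[
N_{jk}(z)=\alpha_{jk}+\int_{[0,\infty)}\frac{\ud\nu_{jk}(r)}{r+\epsilon_kz},\qquad
\ud\nu_{jk}(r)=N_{j,k+1}(-\epsilon_kr)\ud\nu_{k+1,k}(r)\quad\text{on }(0,\infty).
\]
If the string is nondegenerate, then all $\alpha_{jk}$ are zero.
\end{proposition}

For a nondegenerate string the Weyl functions are thus the Cauchy transforms of $\nu_{21},\ldots,\nu_{n1}$. Away from the origin these measures form a Nikishin system, and the later columns of $N$ give the higher levels of its hierarchy.

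\subsection{Uniqueness}

For $0\leq\lambda<L$ put $t_\lambda:=\min\{t\mid\ell(t)=\lambda\}$. Here is the first of our two main theorems.

\begin{theorem}\label{thm:main} (Uniqueness:)
Let $h$ and $\wt h$ be arbitrary strings, with Weyl matrices that have the same first column. Then
\begin{equation}\label{agree}
X(t_\lambda)=\wt X(\wt t_\lambda)\qquad\text{and}\qquad m_j(t_\lambda)=\wt m_j(\wt t_\lambda),\quad j\in[n],
\end{equation}
for all $\lambda<\min\{L,\wt L\}$. If both strings are nondegenerate, then $b=\wt b$ and $h=\wt h$ almost everywhere.
\end{theorem}

So the Nikishin system of a nondegenerate string determines all of its $p+1$ weights. The theorem is deduced from a local statement. For Schr\"odinger operators, a statement of this kind is due to Simon \cite{Sim}; see also \cite{Ben}. Put $\beta_j:=\cos\frac{(2j-1)\pi}{2n}$, so that $\beta_1>\cdots>\beta_n$.

\begin{theorem}\label{thm:local} (Local uniqueness:)
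Let $N,\wt N$ be Weyl matrices of $h,\wt h$, put $K:=N^{-1}\wt N$, and let $0<a\leq\min\{L,\wt L\}$. Then \eqref{agree} holds for all $\lambda<a$ if and only if
\begin{equation}\label{close}
\limsup_{r\to\infty}r^{-1/n}\log|K_{ij}(\ir r)|\leq-a(\beta_j-\beta_i),\qquad i>j.
\end{equation}
\end{theorem}

On finite strings we use the distance $d(h,\wt h):=\sup_t\sum_j|m_j(t)-\wt m_j(t)|$, where the masses are continued as constants beyond the end of the string. Two finite strings are \emph{isospectral} if $X(b)=\wt X(\wt b)$. They then have the same Weyl matrix. A finite string is \emph{rigid} if no other string is isospectral to it.

\begin{corollary}\label{cor:rigid}
Every nondegenerate finite string $h$ is rigid. Moreover, if the transfer matrices of a sequence of finite strings converge locally uniformly to $X(b)$, then these strings converge to $h$. The rigid strings form a dense $G_\delta$ set among the finite strings.
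\end{corollary}

The second assertion applies in particular to rescaled recursions \eqref{recursion}. These three results are proved in Section~\ref{sec:unique}.

\subsection{Failure of uniqueness}

Our second main theorem shows that nondegeneracy cannot be weakened to full support.

\begin{theorem}\label{thm:fail} (Isospectral strings of full support:)
\begin{itemize}
\item[(a)] For every $p\geq2$, the fully supported strings that are isospectral to a discrete string are dense among all finite strings.
\item[(b)] For $p=2$ there exist two different isospectral strings that are both fully supported.
\end{itemize}
\end{theorem}

In contrast to Theorem~\ref{thm:Krein}, even the complete transfer matrix does not tell whether a string is discrete. The construction is given in Section~\ref{sec:fail}.

\begin{remark}
We do not describe all the isospectral replacements of a segment of optical length zero. Nor do we characterize the Nikishin systems that come from nondegenerate strings.
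\end{remark}

\subsection{An ordering theorem for Riemann-Hilbert minors}

Define
\[
\Delta(t):=\diag\Big(\frac{\tau_k(t)}{\tau_{k-1}(t)}\Big)_{k=1}^n,\qquad
\rho_k(t):=\frac{\tau_k(t)^2}{\tau_{k-1}(t)\tau_{k+1}(t)},\quad k\in[p].
\]
The next theorem is our substitute for the theorem of de Branges. It does not involve the optical length.

\begin{theorem}\label{thm:order} (Ordering:)
Let $N,\wt N$ be Weyl matrices of $h,\wt h$. Let $[t_1,t_2]\subset[0,b)$ be mixing for $h$, and let $[0,s]\subset[0,\wt b)$ be mixing for $\wt h$. Assume that for $z=\ir r$, $r\to\infty$,
\begin{itemize}
\item[(i)] $\wt\Delta(s)^{-1}N^{-1}\wt N\wt\Delta(s)$ grows at most like a power of $r$, as is the case if $N=\wt N$;
\item[(ii)] $|\wt\rho_k(s)/\rho_k(t_1)|$ grows faster than every power of $r$, for each $k\in[p]$.
\end{itemize}
Then for each $k\in[p]$, all $k\times k$ minors of $X(t_1)^{-1}\wt X(s)$ are nonnegative on $P_k$. In particular $m_j(t_1)\leq\wt m_j(s)$ for all $j$.
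\end{theorem}

For $N=\wt N$, the matrix $X^{-1}\wt X$ is the matrix of spectral mappings of \cite{Lei,Yur}. The classical method bounds it and applies Liouville's theorem. For measurable weights the asymptotics give no such bound, and we prove a positivity property instead.

\subsection{Outline of the paper}

Section~\ref{sec:zeros} locates the zeros of the minors. The same method is used in Section~\ref{sec:order} to carry positivity from a neighborhood of $z=\infty$ down to $z=0$, which gives Theorem~\ref{thm:order}. Section~\ref{sec:asy} expresses the growth of the minors through the optical length. Sections~\ref{sec:unique} and \ref{sec:fail} contain the proofs of the two main theorems, and Section~\ref{sec:Nik} that of Prop.~\ref{prop:Nik}. For the Phragm\'en-Lindel\"of theorems and the properties of the indicator function we refer to \cite{Lev}.

\section{Zeros of Riemann-Hilbert minors}\label{sec:zeros}

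\subsection{Compound matrices}

Fix $k\in[p]$ and put $\zeta:=\epsilon_kz$ and $\xi:=\zeta^{1/n}$, with the principal branch. The letters $I,J$ denote $k$-subsets of $[n]$, and $\sigma(I)$ is the sum of the elements of $I$. For an $n\times n$ matrix $Y$, let $\wh Y$ be the matrix with entries
\[
\wh Y_{I,J}:=\xi^{\sigma(I)-\sigma(J)}Y_{I,J}.
\]
The map $Y\mapsto\wh Y$ is multiplicative by the Cauchy-Binet formula. If $j\in J$ and $j+1\notin J$ (modulo $n$), then replacing $j$ by $j+1$ is called a \emph{move} $J\to J'$ of type $j$. Let $M_j$ have the entry $1$ in position $(J',J)$ for each such move and $0$ elsewhere, and put $M:=\sum_jM_j$. Then \eqref{transfer} gives
\begin{equation}\label{compound}
\partial_t\wh X=\xi\,\wh X\sum_jh_jM_j.
\end{equation}
So $\wh X$ is an entire function of $\xi$ of exponential type, with nonnegative Taylor coefficients, and it is the identity at $\xi=0$.

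A segment that is fully supported or has positive optical length can be cut into any number $m$ of pieces on each of which every mass increases. Then $\wh X\geq(\mathrm{Id}+\varepsilon\xi M)^m$ entrywise for $\xi>0$, with some $\varepsilon>0$. Since $M$ is irreducible, the segment is mixing.

The letters $D,D'$ always denote constant diagonal matrices with positive entries. We write $D_I(a)$ for the one with entries $a$ on $I$ and $1$ elsewhere. Let $\mathcal S$ be the semigroup and $\mathcal G$ the group generated by these matrices and all transfer matrices. For $Y\in\mathcal G$, the determinant of $Y$ is a positive constant, and $\wh Y$ is a real entire function of $\xi$ of exponential type which is diagonal and positive at $\xi=0$.

For $z=re^{\ir\theta}$ with $0\leq\theta\leq\pi$, label the roots of $x^n=z$ as
\[
x_a:=r^{1/n}\exp\big(\ir(\theta+2\pi(-1)^{a-1}\lfloor a/2\rfloor)/n\big),\qquad a\in[n].
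\]
Then $\Re x_a=\beta_ar^{1/n}$ for $z=\ir r$. Moreover $\{x_1,\ldots,x_k\}=\{\xi e^{\pi\ir(k+1-2a)/n}\mid a\in[k]\}$, so that
\[
x_1+\cdots+x_k=\kappa_k\xi,\qquad\kappa_k:=\frac{\sin(\pi k/n)}{\sin(\pi/n)}.
\]
Let $E:=\sum_jE_j$ and $W:=(x_a^{-j})_{j,a=1}^n$. Then $W^{-1}=\frac1n(x_a^j)_{a,j}$ and $W^{-1}EW=\diag(x_a)$. Vandermonde's formula gives
\begin{equation}\label{Vand}
W_{J,[k]}=\mu\,\xi^{-\sigma(J)}c_J,\quad (W^{-1})_{[k],J}=\mu^{-1}\xi^{\sigma(J)}c_J,\quad
c_J:=n^{-k/2}\!\!\prod_{j,j'\in J,\ j<j'}\!\!2\sin\frac{\pi(j'-j)}{n},
\end{equation}
with a constant $\mu=\mu(n,k)\neq0$. The positive vector $c=(c_J)$ is well known in total positivity \cite{Karp}. It is invariant under cyclic shifts of $J$, and \eqref{Vand} implies
\begin{equation}\label{Perron}
c^Tc=1,\qquad Mc=\kappa_kc,\qquad c^TM=\kappa_kc^T.
\end{equation}
We will work with the averaged minors
\[
Z_k(Y):=c^T\wh Yc,\qquad Z_0(Y):=1,\qquad Z_n(Y):=\det Y.
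\]
They are analytic in $\Omega_k$. In the closed upper half-plane $Z_k(Y)=(W^{-1}YW)_{[k],[k]}$.

\begin{lemma}\label{lem:cut}
For $Y\in\mathcal G$ we have $|Z_k(Y)|^2\geq Z_{k-1}(Y)Z_{k+1}(Y)$ on both edges of the cut $-P_k$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the upper edge. There $Y$ is real, and complex conjugation permutes $x_1,\ldots,x_{k-1}$ and interchanges $x_k$ and $x_{k+1}$. Put $A:=W^{-1}YW$ and $k':=[k-1]\cup\{k+1\}$. Then $A_{k',k'}=\overline{A_{[k],[k]}}$ and $A_{k',[k]}=\overline{A_{[k],k'}}$. Sylvester's identity becomes $Z_{k-1}Z_{k+1}=|Z_k|^2-|A_{[k],k'}|^2$.
\end{proof}

\subsection{Inserting a diagonal matrix}

Let $f(\zeta)$ be analytic and free of zeros in $\cee\setminus(-\infty,0]$, with $|\arg f|\leq A$. The gradient estimate for the harmonic function $\arg f$ shows that $|f'/f|$ is at most $2A$ divided by the distance to the cut. Hence
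\begin{equation}\label{gradient}
\Big|\log\Big|\frac{f(Re^{\ir\phi})}{f(1)}\Big|\Big|\leq CA\Big(\log R+\log\frac{2\pi}{\pi-|\phi|}\Big),\qquad R\geq1,\ |\phi|<\pi,
\end{equation}
with an absolute constant $C$. The next lemma is the basis of the uniqueness proof.

\begin{lemma}\label{lem:insert}
Let $Y_1,Y_2\in\mathcal G$, and assume that $Z_l(Y_1DY_2)>0$ on $P_l$ for all $l\in[p]$ and all $D$. If $Z_k(Y_1Y_2)$ has no zeros in $\Omega_k$, then neither has $Z_k(Y_1DY_2)$, for any $D$.
\end{lemma}

\begin{proof}
The positivity assumption also holds for the pair $(Y_1D,Y_2)$. So we may change one entry at a time and take $D=I_n+a\ve_j\ve_j^T$ with $a>-1$. The function $f_a:=Z_k(Y_1DY_2)$ is affine in $a$. By Lemma~\ref{lem:cut} it has no zeros on the edges of the cut, and it is positive at $\xi=0$.

Consider $q:=f_a/f_0$ as a function of $\zeta$. It is analytic in the slit plane and continuous up to the edges. For $\zeta>0$ it lies between $1$ and $1+a$, because $f_{a'}>0$ there for all $a'>-1$. On the edges, the segment from $1$ to $q$ consists of values $f_{a'}/f_0\neq0$, so $q\notin(-\infty,0]$. Hence the principal argument $\vartheta(r)$ of $q(-r+\ir0)$ is a smooth function of $r>0$ with $|\vartheta|<\pi$. Near $0$ it is a power series in $r^{1/n}$ without constant term. Define
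\[
q_0(\zeta):=\exp\Big(\frac1\pi\int_0^\infty\frac{\zeta\,\vartheta(r)}{r(r+\zeta)}\ud r\Big),\qquad Q:=q/q_0.
\]
By the Plemelj formulas, $q_0$ is continuous and nonzero up to the edges, and it has the same argument there as $q$. So the two boundary values of $Q$ are positive and equal. Thus $Q$ is entire, and it is positive on the real line.

We have $|\arg q_0|\leq\pi$, so \eqref{gradient} applies to $q_0$. The functions $f_a$ and $f_0$ are entire of exponential type in $\xi$, and Jensen's formula bounds the mean of $\log^-|f_0|$ on a circle by $O(|\xi|)$. Together this gives
\[
\int_{-\pi}^\pi\log^+|Q(Re^{\ir\phi})|\ud\phi=O(R^{1/n}),
\]
so $Q$ has order at most $1/n<1/2$. For $\zeta>0$,
\[
|\log q_0(\zeta)|\leq C+\int_1^\infty\frac{\zeta\ud r}{r(r+\zeta)}=C+\log(1+\zeta).
\]
Hence $Q(\zeta)=O(\zeta)$ as $\zeta\to+\infty$. By the Phragm\'en-Lindel\"of theorem $Q$ is a polynomial of degree at most one. Being positive on the real line, it is constant. So $q$ has no zeros.
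\end{proof}

The following proposition extends the location of the zeros in \cite{DL} from recursions to all strings.

\begin{proposition}\label{prop:zeros}
Let $Y\in\mathcal S$. Then $Z_k(Y)$ and the entries of $\wh Yc$ have no zeros in $\Omega_k$. Each minor $Y_{I,J}$ either vanishes identically or has no zeros in $\Omega_k$.
\end{proposition}

\begin{proof}
For $Y\in\mathcal S$ the matrix $\wh Y$ is nonnegative for $\xi>0$, with positive diagonal. So the positivity assumption of Lemma~\ref{lem:insert} holds within $\mathcal S$. If $Z_k(Y)$ has no zeros in $\Omega_k$, the same is therefore true of $Z_k(YD)$, and also of $Z_k(Ye^{tE})=e^{t\kappa_k\xi}Z_k(Y)$ for $t>0$. For constant positive weights, $\sum h_jE_j$ is a positive multiple of some $DED^{-1}$. Starting from $Y=I_n$, we get the claim for $Z_k(Y)$ whenever the strings involved have positive step functions as weights. The general case follows by approximation in $L^1$ and Hurwitz' theorem. The other claims follow from Hurwitz' theorem too, because as $a\to\infty$,
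\[
a^{-k}Z_k(D_I(a)Y)\to c_I(\wh Yc)_I,\qquad a^{-2k}Z_k(D_I(a)YD_J(a))\to c_Ic_J\wh Y_{I,J}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:arg}
Let $X,Y$ be transfer matrices. Each of the functions
\[
\frac{X_{I,J}}{X_{[k],[k]}},\qquad\frac{X_{[k],[k]}Y_{[k],[k]}}{(XY)_{[k],[k]}}
\]
either vanishes identically, or has an argument in $\Omega_k$ that is bounded by a constant depending only on $n$.
\end{corollary}

\begin{proof}
Suppose that $f_a$ is affine in $a$, and is positive on $P_k$ and free of zeros in $\Omega_k$ for all $a$ in an interval. Then $f_a/f_{a'}$ omits $(-\infty,0]$, so its argument is less than $\pi$ in modulus.

For moves $J\to J'$ and $I\to I'$ of type $j<n$, we apply this to
\[
(Xe_j(a))_{I,J}=X_{I,J}+aX_{I,J'},\qquad(e_j(a)X)_{I',J}=X_{I',J}+aX_{I,J},
\]
and compare $a=0$ with $a\to\infty$. Every $k$-subset is reached from $[k]$ by at most $k(n-k)$ such moves. This proves the first claim for mixing segments, and by approximation for all segments. For the second claim take $(XDY)_{[k],[k]}$, raise the first $k$ entries of $D$ one after the other from $1$ to $a$, divide by $a^k$ and let $a\to\infty$.
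\end{proof}

\section{Proof of the ordering theorem}\label{sec:order}

\subsection{Continuation of positivity}

\begin{proposition}\label{prop:cont}
Let $\wt X$ be a transfer matrix, and put $G_t:=X(t)^{-1}\wt X$ for $t\in[0,t_1]$. Assume that there is an $R$ such that, for all these $t$ and all $k\in[p]$, the $k\times k$ minors of $G_t$ are nonnegative on $P_k\cap\{|z|\geq R\}$. Then they are nonnegative on all of $P_k$.
\end{proposition}

\begin{proof}
Fix $D'$, and put $g(t,\xi):=\wh{G_tD'}\,c$ and $u(t,\xi):=c^T\wh X(t)$. Then
\begin{equation}\label{pairing}
Z_k\big(X(t)\,D\,G_tD'\big)=\sum_Iu_I\,g_I\prod_{i\in I}D_{ii},
\end{equation}
and $u_I>0$ for $\xi\geq0$. Let $\mathcal T$ be the set of $t\in[0,t_1]$ such that $g_I(t,\xi)>0$ for all $\xi\geq0$, all $k$ and all $I$. It contains $0$. For $\xi\geq R^{1/n}$ we have $g_I>0$ for every $t$, because $\wh G_t$ is then nonnegative and invertible. By compactness of $[0,R^{1/n}]$, the set $\mathcal T$ is open.

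Let $t\in\mathcal T$. By \eqref{pairing}, the pair $Y_1=X(t)$, $Y_2=G_tD'$ satisfies the positivity assumption of Lemma~\ref{lem:insert}. Moreover $Y_1Y_2=\wt XD'$ lies in $\mathcal S$, so $Z_k(Y_1Y_2)$ has no zeros in $\Omega_k$. Hence \eqref{pairing} has no zeros there, for any $D$. Taking $D=D_I(a)$ with $a\to\infty$, we find that $g_I(t,\cdot)$ has no zeros in the sector $|\arg\xi|<\pi/n$.

Since $g_I(t,0)>0$ for every $t$, Hurwitz' theorem extends this to the closure of $\mathcal T$. There $g_I$ is real and nonzero for $\xi\geq0$, hence positive. So $\mathcal T$ is closed, and $\mathcal T=[0,t_1]$. Finally take $D'=D_J(a)$ and let $a\to\infty$.
\end{proof}

\subsection{Estimates for the Weyl solutions}

Let $N=\lim N_{b_i}$ be a Weyl matrix, and define
\[
v_I(t):=(X(t)^{-1}N)_{I,[k]}=\lim_{i\to\infty}\frac{X(t,b_i)_{I,[k]}}{\tau_k(b_i)}.
\]
By Cor.~\ref{cor:arg}, \eqref{gradient} and Vitali's theorem, the limit exists in all of $\Omega_k$. It is nonnegative on $P_k$, and $\tau_k(t)v_I(t)$ either vanishes identically or has no zeros and a bounded argument. The same reasoning shows that a Weyl matrix exists when some $[0,t_0]$ is mixing. Indeed, at $\zeta=1$ the ratios $X(t)_{I,[k]}/\tau_k(t)$, $t\geq t_0$, are then bounded by $\max_JX(t_0)_{I,J}/X(t_0)_{[k],J}$.

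We write $f\lesssim g$ if $|f|\leq C|z|^C|g|$ for $|z|\geq1$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Let $\mathcal R$ be the ray $\ir[1,\infty)$.

\begin{lemma}\label{lem:poly}
Fix $t_1<b$. The following estimates are uniform for $0\leq t\leq t'\leq t_1$. Parts (a)--(c) hold in every closed subsector of $\Omega_k$, and parts (d)--(e) hold on $\mathcal R$.
\begin{itemize}
\item[(a)] $X(t,t')_{I,J}\lesssim\tau_k(t,t')$. For a fixed mixing segment we even have $\asymp$.
\item[(b)] $\tau_k(t')\asymp\tau_k(t)\tau_k(t,t')$.
\item[(c)] $\tau_k(t)v_I(t)\lesssim1$. If some segment $[t_1,t_2]\subset[0,b)$ is mixing, we even have $\asymp$.
\item[(d)] $\rho_k(t)\lesssim\rho_k(t')$.
\item[(e)] $X(t)=N\Delta(t)B(t)^{-1}$, where the entries of $B(t)$ and $B(t)^{-1}$ are $\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{gradient} and Cor.~\ref{cor:arg}, it is enough to check (a)--(c) at $\zeta=1$. There all the functions are continuous in $t,t'$, and $\tau_k\geq1$. For the lower bound in (c) we use $v_I(t)=\sum_JX(t,t_2)_{I,J}v_J(t_2)$. The vector $v(t_2)$ is nonnegative and not zero, and $X(t,t_2)_{I,J}\geq X(t_1,t_2)_{I,J}>0$.

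Sylvester's identity and (a) give $\tau_{k-1}(t,t')\tau_{k+1}(t,t')\lesssim\tau_k(t,t')^2$. With (b) this proves (d).

For (e), let $\varphi_j$ be the columns of $X(t)^{-1}N$ and $\psi_j$ the rows of its inverse $N^{-1}X(t)$. Up to sign, $\varphi_k$ is the contraction of $\varphi_1\wedge\cdots\wedge\varphi_k$ with $\psi_1\wedge\cdots\wedge\psi_{k-1}$. The first product has the coordinates $v_I(t)\lesssim1/\tau_k(t)$, and for $k=n$ it equals $1$. The second has the coordinates $X(t)_{[k-1],J}\lesssim\tau_{k-1}(t)$, since $N$ is unit lower triangular. So $B(t):=X(t)^{-1}N\Delta(t)\lesssim1$. As $\det B(t)=1$, the inverse satisfies the same estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

For $t\in[0,t_1]$ put $G_t:=X(t)^{-1}\wt X(s)$ and $T:=\Delta(t)^{-1}\wt\Delta(s)$, and let $K_0$ be the matrix in (i). Lemma~\ref{lem:poly}(e) gives
\[
G_t=B(t)\,T\,K_0\wt B(s)^{-1}.
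\]
By (ii) and Lemma~\ref{lem:poly}(d), the ratios $T_{k+1,k+1}/T_{kk}=\rho_k(t)/\wt\rho_k(s)$ decay on $\mathcal R$ faster than every power, uniformly in $t$. Expand
\[
(G_t)_{I,J}=\sum_SB(t)_{I,S}\,T_{S,S}\,(K_0\wt B(s)^{-1})_{S,J}.
\]
Since $K_0$ is unit lower triangular, the term $S=[k]$ equals $v_I(t)\wt X(s)_{[k],J}$. By Lemma~\ref{lem:poly}(a),(c) it is $\asymp\wt\tau_k(s)/\tau_k(t)=T_{[k],[k]}$. All other terms are smaller than this one by more than any power of $|z|$. Hence
\[
F_t(z):=z\Big(\frac{(G_t)_{I,J}}{v_I(t)\wt X(s)_{[k],J}}-1\Big)
\]
is bounded on $\mathcal R$, uniformly in $t$. By symmetry it is also bounded on $-\mathcal R$.

The function $F_t$ is analytic in $\mathcal H_k:=\{\Re\zeta\geq0,\ |\zeta|\geq1\}$. By Prop.~\ref{prop:zeros} and Hadamard's theorem, $\wt\tau_k(s)$ is a product of factors $1+\zeta/r_i$ with $r_i>0$, so $|\wt\tau_k(s)|\geq1$ in $\mathcal H_k$. Therefore $|F_t|\leq\exp(C|z|^{1/n})$ in $\mathcal H_k$, uniformly in $t$. The Phragm\'en-Lindel\"of theorem shows that $|F_t|\leq C'$ in $\mathcal H_k$, with $C'$ independent of $t$. So $(G_t)_{I,J}>0$ on $P_k\cap\{|z|>\max(C',1)\}$, and Prop.~\ref{prop:cont} gives the first assertion.

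For $k=1$ we get from \eqref{compound} that
\begin{equation}\label{firstorder}
\wh G_{t_1}=I_n+\xi\sum_j\big(\wt m_j(s)-m_j(t_1)\big)M_j+O(\xi^2),\qquad\xi\to0.
\end{equation}
The off-diagonal entries are nonnegative for $\xi>0$, which proves the second assertion.\qed

\section{Asymptotics of Riemann-Hilbert minors}\label{sec:asy}

Theorem~\ref{thm:order} requires $p$ growth conditions. To leading order they are all governed by the same number.

\begin{proposition}\label{prop:asy}
For a finite segment $[0,t]$ and $k\in[p]$ we have
\[
\log|\tau_k(t)|=\ell(t)\,\kappa_k\Re\xi+o(|z|^{1/n})
\]
as $z\to\infty$ along any ray in $\Omega_k$. The right hand side is an upper bound for $\log|X(t)_{I,J}|$ along every ray, including the cut. In particular,
\begin{equation}\label{Deltaasy}
\log|\Delta(t)_{jj}|=\big(\ell(t)\beta_j+o(1)\big)r^{1/n},\qquad z=\ir r,\quad j\in[n].
\end{equation}
\end{proposition}

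\begin{proof}
First let $\xi>0$. Then $\tau_k(t)\asymp Z_k(X(t))=uc$ by Lemma~\ref{lem:poly}(a), where $u:=c^T\wh X(t)$ is a positive row vector. Put $g:=(h_1\cdots h_n)^{1/n}$.

\emph{Lower bound.} Write $u_J=c_Jw_J$, so that $w_J=1$ at $t=0$. By \eqref{compound},
\[
\frac{d}{dt}\sum_Jc_J^2\log w_J=\xi\sum_{J\to J'}c_Jc_{J'}\,h_j\,\frac{w_{J'}}{w_J},
\]
where $j$ is the type of the move. By \eqref{Perron}, the numbers $c_Jc_{J'}/\kappa_k$ form a probability distribution on the moves, under which $J$ and $J'$ have the same law. By cyclic symmetry each type has probability $1/n$. The inequality of arithmetic and geometric means therefore bounds the right hand side from below by $\xi\kappa_kg$. Using this inequality once more, we get $uc=\sum_Jc_J^2w_J\geq e^{\kappa_k\xi\ell(t)}$.

\emph{Upper bound.} Let $\delta_1,\ldots,\delta_n>0$ have product $1$, and choose $D$ with $D^{-1}E_jD=\delta_jE_j$ for all $j$. Then
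\[
(u\wh Dc)'=\xi\,u\wh D\sum_jh_j\delta_jM_jc\leq\xi\kappa_k\max_j(h_j\delta_j)\,u\wh Dc.
\]
A change of $D$ alters $u\wh Dc$ by a factor that is bounded independently of $\xi$. For any step function $\delta$ it follows that
\[
\log(uc)\leq C_\delta+\kappa_k\xi\int_0^t\max_j(h_j\delta_j).
\]
Pointwise, the infimum of $\max_j(h_j\delta_j)$ over a countable dense set of $\delta$ equals $g$. By bounded convergence, a measurable $\delta$ with finitely many values brings the integral arbitrarily close to $\ell(t)$. So does a step function with the same values that approximates it in measure. This proves the asymptotics on $P_k$.

Now $\tau_k(t)$ is a product of factors $1+\zeta/r_i$, and $|\log(1+w)|\leq C\log(1+|w|)$ in closed subsectors of the slit plane. So the functions $R^{-1/n}\log\tau_k(t)$, evaluated at $R\zeta$, are locally bounded in $\zeta$ as $R\to\infty$. By Vitali's theorem they converge to $\ell(t)\kappa_k\xi$ in the whole slit plane. The bound for the other minors follows from Lemma~\ref{lem:poly}(a). It extends to the cut because the indicator of an entire function is continuous. Finally, \eqref{Deltaasy} follows from $\kappa_k\xi=x_1+\cdots+x_k$.
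\end{proof}

\section{Proofs of the uniqueness theorems}\label{sec:unique}

\subsection{Proof of Theorem~\ref{thm:local}}

If \eqref{agree} holds for some $\lambda$, then $\Delta(t_\lambda)=\wt\Delta(\wt t_\lambda)=:\Delta$, and Lemma~\ref{lem:poly}(e) gives $K=\Delta B^{-1}\wt B\Delta^{-1}$. By \eqref{Deltaasy} we get \eqref{close} with $\lambda$ in place of $a$. Let $\lambda\uparrow a$.

Conversely, assume \eqref{close} and let $0\leq\lambda'<\lambda<a$. We apply Theorem~\ref{thm:order} with $t_1=t_{\lambda'}$, $t_2=t_\lambda$ and $s=\wt t_\lambda$. Both segments have positive optical length, so they are mixing. Condition (i) follows from \eqref{close} and \eqref{Deltaasy}, since $\lambda<a$. Condition (ii) holds because
\[
\log|\wt\rho_k(s)/\rho_k(t_1)|=\big((\lambda-\lambda')(\beta_k-\beta_{k+1})+o(1)\big)r^{1/n}.
\]
As $\lambda'\uparrow\lambda$ we have $t_{\lambda'}\uparrow t_\lambda$. So $G:=X(t_\lambda)^{-1}\wt X(\wt t_\lambda)$ has nonnegative entries for $z>0$.

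The matrix $K^{-1}$ also satisfies \eqref{close}, since the exponents add up along the products in its finite Neumann series. So $G^{-1}$ has nonnegative entries for $z>0$ too. For small $z>0$ the diagonal entries of both matrices are positive, and then $GG^{-1}=I_n$ forces $G$ to be diagonal. Its diagonal entries are entire functions of order less than $1$, without zeros, and equal to $1$ at the origin. Hence $G=I_n$. The masses agree by \eqref{firstorder}.\qed

\subsection{From the first column to the whole Weyl matrix}

Call a function \emph{negligible} if it is $O(\exp(-\varepsilon|z|^{1/n}))$ on $\mathcal R$ for some $\varepsilon>0$. We pass from one column of $K$ to the next by Phragm\'en-Lindel\"of arguments. A step of this kind was used for fourth order operators in \cite{GYB}.

\begin{lemma}\label{lem:column}
If $\wt L>0$ and $N\ve_1=\wt N\ve_1$, then $K_{ij}$ is negligible for all $i>j$.
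\end{lemma}

\begin{proof}
For $j=1$ these entries vanish. Assume the claim for $j\leq k$, where $k+1\leq p$. In this proof $\zeta$ and $\xi$ belong to the index $k+1$.

Fix $i>k+1$. Let $\omega$ be the row vector that annihilates the first $k+1$ columns of $N$ and whose last $n-k-1$ entries are those of $\ve_i^T$. By Cramer's rule its entries are $0$ or $\pm v_I(0)$ with $|I|=k+1$. So $\omega$ is analytic in $\Omega_{k+1}$, and $\omega\lesssim1$ in closed subsectors. The last $n-k-1$ rows of $N^{-1}$ are combinations of these vectors, with coefficients that are $\lesssim1$ on $\mathcal R$. It is therefore enough to prove that $\omega\wt N\ve_{k+1}$ is negligible.

By the induction hypothesis, $\omega\wt N\ve_j=(\omega N)K\ve_j$ is negligible for $j\leq k$, say with rate $\varepsilon$. Choose $s$ such that $\lambda:=\wt\ell(s)$ lies in $(0,\varepsilon/2)$. Lemma~\ref{lem:poly}(e) and \eqref{Deltaasy} give
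\[
\log\|\omega\wt X(s)\|\leq\big(\lambda\beta_{k+1}+o(1)\big)r^{1/n},\qquad z=\pm\ir r.
\]
The function $\eta:=\frac12(x_k+x_{k+1})=\frac12(\kappa_{k+1}-\kappa_{k-1})\xi$ is analytic in $\Omega_{k+1}$. At $z=\pm\ir r$ its real part is $\frac12(\beta_k+\beta_{k+1})r^{1/n}$, which exceeds $\beta_{k+1}r^{1/n}$. The Phragm\'en-Lindel\"of theorem in $\mathcal H_{k+1}$ thus yields an $\varepsilon'>0$ with
\begin{equation}\label{omegaX}
\|\omega\wt X(s)\|\leq Ce^{\lambda\eta-\varepsilon'\xi}\qquad\text{on }P_{k+1}.
\end{equation}

Let $\wt v(t)$ be the $(k+1)$-vector with coordinates $\wt v_I(t)$, and let $\iota$ denote contraction. Then
\[
f:=\iota_\omega\wt v(0)=\big({\textstyle\bigwedge^k}\wt X(s)\big)\,\iota_{\omega\wt X(s)}\wt v(s).
\]
We estimate this on $P_{k+1}$, which is the cut for the index $k$. There $\Re(x_1+\cdots+x_k)=\kappa_{k+1}\xi-\eta$. By Prop.~\ref{prop:asy} and Lemma~\ref{lem:poly}(c),
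\[
\log\big\|{\textstyle\bigwedge^k}\wt X(s)\big\|\leq\lambda(\kappa_{k+1}\xi-\eta)+o(\xi),\qquad
\log\|\wt v(s)\|\leq-\lambda\kappa_{k+1}\xi+o(\xi).
\]
With \eqref{omegaX} this gives $\log\|f\|\leq-\varepsilon'\xi+o(\xi)$ on $P_{k+1}$. Moreover $f$ is analytic and $f\lesssim1$ for $|\arg\zeta|\leq3\pi/4$. By the trigonometric convexity of the indicator, $f$ is negligible. The coordinate of $f$ with index $[k]$ is $\pm\omega\wt N\ve_{k+1}$, because $\wt N$ is unit lower triangular. This completes the induction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\leq\min\{L,\wt L\}$ be maximal such that \eqref{agree} holds for all $\lambda<a$, and suppose that $a<\min\{L,\wt L\}$. Then \eqref{agree} also holds for $\lambda=a$, by left continuity or trivially if $a=0$. Remove the segments $[0,t_a]$ and $[0,\wt t_a]$. The remaining strings have positive optical length. By Lemma~\ref{lem:poly}(c) they have Weyl matrices whose minors with columns $[k]$ are $v_I(t_a)/v_{[k]}(t_a)$ and $\wt v_I(\wt t_a)/\wt v_{[k]}(\wt t_a)$. Their first columns are both proportional to $X(t_a)^{-1}N\ve_1$, so they are equal. By Lemma~\ref{lem:column}, the remaining strings satisfy \eqref{close} with some positive number in place of $a$. Theorem~\ref{thm:local} now contradicts the maximality of $a$.

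Let both strings be nondegenerate, with $L\leq\wt L$, say. Summing the masses in \eqref{agree} gives $t_\lambda=\wt t_\lambda$, and these points fill $[0,b)$. So $b\leq\wt b$ and $h=\wt h$ almost everywhere on $[0,b)$. If $b<\wt b$, then $N=N_b$, and $\wt X(b)^{-1}\wt N\ve_1=X(b)^{-1}N_b\ve_1$ is a multiple of $\ve_1$. This contradicts the lower bound in Lemma~\ref{lem:poly}(c) for $\wt h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The matrix $X(b)$ determines $b=\sum_jm_j(b)$ by \eqref{compound}, and it determines $L$ by Prop.~\ref{prop:asy}. So if $\wt h$ is isospectral to a nondegenerate $h$, then \eqref{agree} holds for all $\lambda<L$. As above, this gives $\wt h=h$.

The strings with $b$ at most a given bound form a compact space for the distance $d$. The map $h\mapsto X(b)$ is continuous, by the Arzel\`a-Ascoli theorem applied to the integrated form of \eqref{transfer}. This proves the second assertion. It also shows that the diameter of the isospectral class of $h$ is upper semicontinuous in $h$. Its zero set is a $G_\delta$ which contains the dense set of nondegenerate strings.
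\end{proof}

\section{Isospectral strings of full support}\label{sec:fail}

A \emph{word} $w$ is a finite sequence of letters $(j,a)$, with \emph{type} $j$ modulo $n$ and \emph{size} $a>0$. We identify it with the discrete string whose transfer matrix $X(w)$ is the product of the $e_j(a)$. We use \eqref{braid}, the rule $e_j(a)e_j(a')=e_j(a+a')$, and the fact that $e_i$ and $e_j$ commute if $i\neq j\pm1$. These relations are preserved when words are reversed, and when all types change sign.

The idea is to attach very small letters at the ends of a word, and to carry them to the interior by braid moves. Infinite sequences of braid moves between discrete factorizations were studied by Lam and Pylyavskyy \cite{LP}. In our construction the limit is no longer discrete.

\subsection{Subdividing a word}

A word is \emph{increasing} if each type exceeds the previous one by $1$. In a \emph{V-word} the types go down by $1$ at each step until a marked letter, the \emph{vertex}, and go up by $1$ after it.

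\begin{lemma}\label{lem:carry}
Let $w$ be an increasing word that starts with type $i$, and let $j\neq i-1,i$. Then $w$ can be prolonged, by letters of arbitrarily prescribed sizes, to an increasing word $w^+$ with the following property. For all small $c>0$,
\[
e_j(c)X(w_c)=X(w^+)e_{j'}(c'),
\]
where $w_c$ has the same types as $w^+$, the type $j'$ is fixed, and $w_c\to w^+$ and $c'\downarrow0$ as $c\downarrow0$.
\end{lemma}

\begin{proof}
A letter of type $j$ commutes with all the letters before the first one of type $j-1$. It passes the next two letters by the following form of \eqref{braid}:
\[
e_j(c)\,e_{j-1}\Big(\frac{aa'}{a'-c}\Big)\,e_j(a'-c)=e_{j-1}(a)\,e_j(a')\,e_{j-1}\Big(\frac{ac}{a'-c}\Big).
\]
Now a small letter of type $j-1$ stands before an increasing word that starts with type $j+1$. Since $n\geq3$, we can repeat the step. We choose the length of $w^+$ so that one of these steps ends at its last letter.
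\end{proof}

\begin{lemma}\label{lem:divide}
Let $w$ be a V-word and $\varepsilon,\delta>0$. There are a V-word $w'$ with all sizes less than $\delta$, and words $y,y'$, such that $d(w,w')<\varepsilon$ and $X(w')=X(ywy')$.
\end{lemma}

\begin{proof}
Count the types so that the vertex has type $0$. By Lemma~\ref{lem:carry}, a small letter of any type $j\neq0,1$ can be inserted in front of the increasing part that follows the vertex. The cost is that we attach small letters at the right end and change the other sizes slightly. If that part is empty, we simply attach the letter. By reversal, the same can be done on the left of the vertex. This allows two operations on V-words.

\emph{Moving the vertex.} Suppose the vertex is followed by a letter, which has type $1$. Insert in front of this letter, one after the other, small letters of types $n-1,n-2,\ldots,2$. The result is a V-word with this letter as its vertex. The vertex can be moved to the left in the same way.

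\emph{Halving the vertex.} Insert letters of type $-1$ and of the same small size $c$ on both sides of the vertex $(0,a)$, and use
\[
e_{-1}(c)\,e_0(a)\,e_{-1}(c)=e_0(a/2)\,e_{-1}(2c)\,e_0(a/2).
\]
The types now read $\ldots,1,0,-1,0,1,\ldots$, so we again have a V-word.

In both operations the new letters, the changes of the other sizes and the change in the distance $d$ are as small as we please. With finitely many operations we can move the vertex to each letter of $w$ in turn and halve it. This multiplies the largest size by at most $2/3$. Finitely many such rounds prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}(a)}

Every finite string can be approximated by a word $w_0$ whose types go down by $1$ at each step, and this is a V-word. Apply Lemma~\ref{lem:divide} repeatedly to get V-words $w_i$, with sizes less than $1/((2n+2)i)$, such that
\[
X(w_i)=X(y_i\cdots y_1\,w_0\,y_1'\cdots y_i').
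\]
Any $2n$ consecutive letters of a V-word contain all types. So each mass of $w_i$ increases by at least some $\eta_i>0$ on each segment of length $1/i$. We choose the later steps so small that $\sum_{l\geq i}d(w_l,w_{l+1})<\eta_i/3$ for all $i\geq1$.

Then the $w_i$ converge to a fully supported string $h$, which can be made arbitrarily close to $w_0$. Isospectral words have the same length, so the sizes in the words $y_i,y_i'$ are summable. By continuity, $h$ is isospectral to the discrete string $\cdots y_2y_1w_0y_1'y_2'\cdots$.\qed

\subsection{Proof of Theorem~\ref{thm:fail}(b)}

Let $n=3$. We need to know that a V-word can absorb small letters at its ends.

\begin{lemma}\label{lem:absorb}
Attach one letter at one or both ends of a V-word $w$. If these letters are small enough, the result is isospectral to a V-word, which tends to $w$ as their sizes tend to zero.
\end{lemma}

\begin{proof}
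Let the vertex have type $0$. A small letter at the right end either merges with the last letter, or prolongs the increasing part, or can be moved to the left through two letters at a time by \eqref{braid}. In the last case it stays small and changes the other sizes only slightly. Depending on the parity, it stops with type $2$ just after the vertex, or with type $1$ just before it. The mirror image holds for a letter at the left end.

A letter that stops with type $1$ merges with the neighbor of the vertex, and we deal with such letters first. The types around the vertex then read
\[
1,0,1\qquad\text{or}\qquad1,0,2,1\qquad\text{or}\qquad1,2,0,1\qquad\text{or}\qquad1,2,0,2,1,
\]
where the letters of type $2$ are small. In the first three cases we have a V-word. In the last case one braid move gives the V-word with types $1,0,2,0,1$, in which the old vertex is divided by a small letter.

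If the vertex is the first letter of $w$, then the left neighbor in this list is either absent or small. The only further case is a beginning $2,1,0$ with two small letters, which also gives a V-word. The case where the vertex is the last letter is symmetric.
\end{proof}

Changing the sign of all types turns V-words into \emph{$\Lambda$-words}, for which Lemmas~\ref{lem:divide} and \ref{lem:absorb} hold as well. We start from
\[
e_2(1)\,e_1(2)\,e_2(1)=e_1(1)\,e_2(2)\,e_1(1),
\]
with a V-word on the left and a $\Lambda$-word on the right. We subdivide the two words alternately by Lemma~\ref{lem:divide}.

Each subdivision consists of finitely many steps. In each step one letter is attached at one or both ends, and its size can be chosen as small as we please after the earlier steps are fixed. The other word absorbs the same letters by Lemma~\ref{lem:absorb}. So the two words remain isospectral, and both move arbitrarily little. As in part (a), they converge to fully supported strings. These are isospectral, and they are different because they are close to two different words.\qed

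\section{Nikishin system}\label{sec:Nik}

It remains to prove Prop.~\ref{prop:Nik}. By \cite[Th.~A.4]{KN}, a function of $\zeta$ has an integral representation of the stated form if and only if it is analytic in the slit plane, nonnegative for $\zeta>0$, and has nonpositive imaginary part in the upper half-plane. This class is closed under locally uniform limits.

Let $Y\in\mathcal S$ and $j>k$. Put $g_I:=(YW)_{I,[k]}=\mu\,\xi^{-\sigma(I)}(\wh Yc)_I$ and $f:=g_{[k-1]\cup\{j\}}/g_{[k]}$. By Prop.~\ref{prop:zeros}, $f$ is analytic and free of zeros in $\Omega_k$. The row moves in the proof of Cor.~\ref{cor:arg} show that its argument is bounded. On the cut we argue as in Lemma~\ref{lem:cut}, and Sylvester's identity for $YW$ gives
\[
g_{[k]}\,\overline{g_{[k-1]\cup\{j\}}}-\overline{g_{[k]}}\,g_{[k-1]\cup\{j\}}
=\pm(YW)_{[k-1],[k-1]}\,(YW)_{[k]\cup\{j\},[k+1]}\neq0.
\]
So $f$ is finite and not real on the edges. Near the origin $f\sim C\xi^{k-j}$ with $C>0$. Hence $-\pi<\arg f<0$ on the upper edge of the $\zeta$-plane, and by the maximum principle in the upper half-plane. Thus $f$ belongs to the above class. We obtain $N_{jk}$ by taking $Y=X(b_i)D_{[k]}(a)$ and letting $a\to\infty$ and then $i\to\infty$.

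The relation between the measures is trivial for $j=k+1$. For $j>k+1$ we have
\[
N_{k+1,k}N_{j,k+1}-N_{jk}=N_{[k-1]\cup\{k+1,j\},[k+1]}.
\]
The right hand side and $N_{j,k+1}$ are analytic and real on $P_{k+1}=-P_k$. The relation now follows from the Stieltjes inversion formula.

Finally let the string be nondegenerate and $0<t<b$. Theorem~\ref{thm:local}, applied to the string and its segment $[0,t]$, shows that $N-N_t\to0$ along $\mathcal R$. So $\alpha_{jk}$ is also the value of $(N_t)_{jk}$ at infinity. This function decreases along $P_k$, so $\alpha_{jk}$ is at most its value at $z=0$. That value tends to $0$ as $t\to0$.\qed

\begin{thebibliography}{99}

\bibitem{AK} A.I. Aptekarev and V.A. Kalyagin, Spectral problem for the vector Stieltjes string, Russian Math. Surveys 77 (2022).

\bibitem{AKS} A.I. Aptekarev, V.A. Kalyagin and E.B. Saff, Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials, Constr. Approx. 30 (2009), 175--223.

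\bibitem{AKVI} A.I. Aptekarev, V.A. Kalyagin and J. Van Iseghem, The genetic sums' representation for the moments of a system of Stieltjes functions and its application, Constr. Approx. 16 (2000), 487--524.

\bibitem{BDT} R. Beals, P. Deift and C. Tomei, Direct and Inverse Scattering on the Line, Amer. Math. Soc., 1988.

\bibitem{BS} R. Beals and J. Szmigielski, A 2-component Camassa-Holm equation, Euler-Bernoulli beam problem and non-commutative continued fractions, arXiv:2011.05964.

\bibitem{Ben} C. Bennewitz, A proof of the local Borg-Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Bon1} N.P. Bondarenko, Linear differential operators with distribution coefficients of various singularity orders, arXiv:2204.02052.

\bibitem{Bon2} N.P. Bondarenko, Third-order differential operators with a second-order distribution coefficient, arXiv:2510.19287.

\bibitem{dB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.

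\bibitem{DL} S. Delvaux and A. L\'opez, High-order three-term recursions, Riemann-Hilbert minors and Nikishin systems on star-like sets, Constr. Approx. 37 (2013), 383--453.

\bibitem{DM} H. Dym and H.P. McKean, Gaussian Processes, Function Theory, and the Inverse Spectral Problem, Academic Press, 1976.

\bibitem{GYB} A.-W. Guan, C.-F. Yang and N.P. Bondarenko, Solving Barcilon's inverse problems by the method of spectral mappings, arXiv:2304.05747.

\bibitem{Karp} S.N. Karp, Moment curves and cyclic symmetry for positive Grassmannians, Bull. Lond. Math. Soc. 51 (2019), 900--916.

\bibitem{KN} M.G. Krein and A.A. Nudelman, The Markov Moment Problem and Extremal Problems, Amer. Math. Soc., 1977.

\bibitem{LP} T. Lam and P. Pylyavskyy, Total positivity for loop groups II: Chevalley generators, arXiv:0906.0610.

\bibitem{Lei} Z.L. Leibenzon, The inverse problem of the spectral analysis of ordinary differential operators of higher orders, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

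\bibitem{Lev} B.Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

\bibitem{LM} A. L\'opez Garc\'{\i}a and E. Mi\~na-D\'{\i}az, Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials, arXiv:1606.08047.

\bibitem{LS} H. Lundmark and J. Szmigielski, Degasperis-Procesi peakons and the discrete cubic string, Int. Math. Res. Pap. (2005), no.~2, 53--116.

\bibitem{Lus} G. Lusztig, Total positivity in reductive groups, in: Lie Theory and Geometry, Birkh\"auser, 1994, 531--568.

\bibitem{Sim} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Yur} V.A. Yurko, Method of Spectral Mappings in the Inverse Problem Theory, VSP, 2002.

\end{thebibliography}

\end{document}
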